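# The Crossover Exponent of Directed Polymers on Hierarchical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading correction to scaling for the ground state energy of directed polymers on diamond hierarchical lattices. For every branching number $b>1$ and a wide class of disorder, the running exponent equals $\omega-AL^{-\gamma}$ up to a smaller power of the length $L$. The crossover exponent $\gamma$ and the shape of the correction depend only on $b$, and no log-periodic oscillation occurs at this order. We identify $2^{-\gamma}$ as the Perron eigenvalue of a positive kernel and prove that $A>0$ for Gaussian disorder. For $b=1+\epsilon$ we obtain the first correction to $\gamma=1/2$.

---

Directed polymers in random media are among the simplest disordered systems with nontrivial exponents, which they share with Kardar-Parisi-Zhang surfaces [1]. These exponents should not depend on the distribution of the disorder. Newman and Swift [2], however, measured growth exponents that vary with the parameter of the noise density
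$$\tfrac12(1-\alpha)(1-|x|)^{-\alpha},\qquad |x|<1,\quad \alpha<1. \tag{1}$$
De Los Rios [3] attributed this to a slow crossover, governed by a universal exponent of its own, and tested the idea on hierarchical lattices. Here we prove the power-law crossover for those lattices, in every dimension.

We first recall the model. At each step a bond is replaced by $b$ parallel branches of two bonds. After $n$ steps the length is $L=2^n$ and the ground state energy is $X_n=T^nX_0$, where [4]
$$\mathbb P(TX>x)=\mathbb P(X+X'>x)^b. \tag{2}$$
A prime on a random variable denotes an independent copy. Equation (2) makes sense for all real $b>1$. If $\sigma_n$ is the standard deviation of $X_n$, the running exponent is $\omega_n=\log_2(\sigma_{n+1}/\sigma_n)$.

Derrida and Griffiths [4] expanded $\omega=\lim\omega_n$ around $b=1$. Monthus and Garel [5] computed it numerically and derived tail exponents from an assumed scaling form. The rigorous results in [6,7] concern weak disorder and multiplicative noise. The closest work is [3]. It found numerically that $|\omega_n-\omega|\sim L^{-\gamma}$, with $\gamma=0.80(2)$ at $b=8$, and obtained $\gamma(1^+)=1/2$ from a first-order expansion with gamma-distributed energies. In Wegner's picture [8], $\gamma$ comes from the leading irrelevant eigenvalue of the renormalization. The linearization of (2) is not self-adjoint, so it is not evident that such an eigenvalue exists, is real, or affects the variance.

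We call $X_0$ *admissible* if its density $r$ and distribution function $F$ satisfy
$$r\in L^\kappa\ \text{ for some }\kappa>1,\qquad r\ge c\min(F,1-F)\ \text{ a.e. for some }c>0. \tag{3}$$
This covers all log-concave laws, all gamma laws and all the laws (1), hence every distribution used in [3].

**Theorem.** *For each real $b>1$ there are exponents $0<\omega<1$ and $0<\gamma<\gamma'<\infty$, a log-concave density $p$ and a strictly convex function $\xi$, all depending only on $b$, with the following properties.*

*(i) For every admissible $X_0$ there are constants $a,A\in\mathbb R$ and $c>0$ such that the density $r_n$ of $(X_n-aL)/(cL^\omega)$ satisfies*
$$\int e^{|x|}\,\big|r_n-p+AL^{-\gamma}(\xi p)'\big|\,dx=O(L^{-\gamma'}), \tag{4}$$
*and*
$$\omega_n=\omega-AL^{-\gamma}+O(L^{-\gamma'}). \tag{5}$$
*The number $2^{-\gamma}$ is the Perron eigenvalue of the positive operator (21) below.*

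*(ii) For Gaussian disorder $A>0$.*

*(iii) Let $G$ be a standard Gaussian variable and $h_G$ its hazard rate, the density divided by the survival function. For $b=1+\epsilon$,*
$$\gamma=\frac12+\frac{\mathbb E[G^2h_G'(G)]}{2\ln2}\,\epsilon+o(\epsilon). \tag{6}$$

The slope in (6) is positive. By (ii), Gaussian disorder has a crossover for every $b>1$, although none is visible at first order in $\epsilon$ [3,4].

The main point of the proof is that the linearized recursion preserves convex functions (Lemma 4). This is a second-order version of Efron's monotonicity theorem [9], and it gives the third eigenvalue a Perron-Frobenius theory of its own. Before reaching it we construct the fixed point and show that it attracts all admissible laws.

We use standard facts on log-concave laws [10]. They are closed under convolution, and their hazard rates increase, so $T$ preserves them. For such laws, weak convergence implies local uniform convergence of densities inside the limiting support, and convergence of exponential moments inside the limiting domain. The *profile* of $X$ is $I_X=r\circ F^{-1}$ on $(0,1)$. It determines the law up to translation, satisfies $I_{cX}=I_X/c$, and is concave exactly when $X$ is log-concave [11].

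**Lemma 1.** *There are $\lambda\in(1,2)$ and a log-concave $Y$ of variance one with $TY=\lambda Y$ in law. Its density is $p=e^{-V}$, where $V\in C^2(\mathbb R)$, $V''>0$, $V'(\pm\infty)=\pm\infty$, and $V'$ is polynomially bounded.*

*Proof.* The nonnegative concave profiles with $I(1/2)=1$ form a compact convex set for local uniform convergence. The map $T$, followed by normalization, is continuous on it. The Schauder-Tychonoff theorem gives $TY=\lambda Y+m$ with $\lambda>0$.

Center $Y$, so that $m<0$, and put $\Psi(t)=\ln\mathbb Ee^{-tY}$ for $t\ge0$. The variable $TY$ is stochastically smaller than $Y+Y'$ and has at most $b$ times its density. Hence
$$2\Psi(t)\le\Psi(\lambda t)-mt\le2\Psi(t)+\ln b. \tag{7}$$
If $\lambda\ge2$, then $\Psi$ is finite everywhere and $\Psi(\lambda t)<\lambda\Psi(t)$ for large $t$, contradicting convexity. So $\lambda<2$. A translation now makes $m=0$ and $\mathbb EY>0$, and (7) holds with $m=0$.

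A finite endpoint of the support solves $\lambda x=2x$, so it is $0$. Since $\mathbb EY>0$, there is no right endpoint. A left endpoint is also impossible, because
$$F(x)\le2bF(\lambda x/2)F(\lambda x)\le2bF(x)F(\lambda x)$$
would fail as $x\downarrow0$.

If $\lambda\le1$, then $2\Psi(t)\le\Psi(\lambda t)\le\lambda\Psi(t)$, so $\Psi\le0$ wherever it is finite. But for a log-concave law unbounded below, $\Psi\to\infty$ at the end of its domain. Thus $\lambda>1$. Now (7) and $\mathbb Ee^{t\lambda Y}\le(\mathbb Ee^{tY})^2$ make all exponential moments finite, so $V'(\pm\infty)=\pm\infty$.

Next,
$$F(y)\ge F(\lambda y/2)^2,\qquad 1-F(y)\ge\big(1-F(\lambda y/2)\big)^{2b}. \tag{8}$$
Since $\lambda/2<1$ and $p\ge c\min(F,1-F)$, these bounds make $V$ polynomially bounded. By convexity, so is $V'$.

Let $\Sigma=Y+Y'$ have density $q=p*p=e^{-W}$, survival function $S$ and hazard rate $h=q/S$. The fixed point equation reads
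$$p(y)=b\lambda\,(qS^{b-1})(\lambda y),\qquad V'(y)=\lambda\,[W'+(b-1)h](\lambda y). \tag{9}$$
Using first $q'=p'*p$ and then $q''=p'*p'$ gives $p\in C^2$. Finally,
$$W'(s)=\mathbb E[V'(Y)\mid\Sigma=s],\qquad W''(s)=\operatorname{Cov}\big(V'(Y),-V'(s-Y)\mid\Sigma=s\big). \tag{10}$$
Both arguments of the covariance are nondecreasing, nonconstant functions of $Y$. So $W''>0$, and $V''>0$ by (9). ∎

We set $\omega=\log_2\lambda$ and linearize the map $Z\mapsto TZ/\lambda$ at $Y$. Write
$$\rho(s,x)=\frac{p(x)p(s-x)}{q(s)},\qquad \mathcal Ef(s)=\int f(x)\rho(s,x)\,dx,$$
and let $\Phi(s,x)=\mathbb E[(Y-x)_+\mid\Sigma=s]$. Subscripts $s$ and $x$ denote partial derivatives. Defining $\theta$ by $\rho\theta=-\Phi_{sx}$, we have $(\mathcal Ef)'=\int f'\theta\rho\,dx$.

The function $\rho_s/\rho=W'(s)-V'(s-x)$ increases in $x$ and has conditional mean zero. Hence $\rho\theta=\int_x^\infty\rho_s>0$. Exchanging $Y$ and $Y'$ gives
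$$\Phi(s,x)=\Phi(s,s-x)+s/2-x, \tag{11}$$
so $\theta(s,x)+\theta(s,s-x)=1$ and $0<\theta<1$. This is the kernel form of Efron's theorem [9,10].

A small displacement $f(Y)$ changes the density by $\nu=-(fp)'$. By (9), the image is displaced by $M_0f$, where
$$M_0f(y)=\frac2\lambda\,\mathcal Ef(\lambda y),\qquad (M_0f)'(y)=M_1f'(y):=2\int f'(x)\,(\theta\rho)(\lambda y,x)\,dx. \tag{12}$$
The functions $1$ and $x$ are eigenfunctions of $M_0$ with eigenvalues $2/\lambda$ and $1$. They correspond to translations and dilations.

We work in $\mathcal B=L^1(e^{|x|}p\,dx)$. Equation (9) gives
$$\int e^{|y|}p(y)\rho(\lambda y,x)\,dy\le Cp(x)e^{|x|/\lambda}.$$
Take any continuous kernel $0\le k(y,x)\le C\rho(\lambda y,x)$. Its columns $k(\cdot,x)/(e^{|x|}p(x))$ form a continuous curve in $\mathcal B$ that tends to zero as $|x|\to\infty$. It therefore defines a compact operator. In particular $M_0$ and $M_1$ are compact.

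We use the Jentzsch theorem in the following form [12]. A compact operator on $L^1$ with a strictly positive kernel has a positive, algebraically simple eigenvalue, larger in modulus than all others, with strictly positive left and right eigenfunctions. Since $M_11=1$, this eigenvalue is $1$ for $M_1$. Let $\pi$ be the corresponding stationary probability density.

Because $V'(\pm\infty)=\pm\infty$, Fubini's theorem shows that $g\mapsto\int_0^xg$ is bounded on $\mathcal B$. So $\mathcal B_j=\{f:f^{(j)}\in\mathcal B\}$ embeds continuously and densely in $\mathcal B$. On $\mathcal B_1$, the operator $M_0$ preserves constants and acts on the quotient as $M_1$, so it is compact there too. Its Riesz projections on $\mathcal B_1$ and $\mathcal B$ agree on $\mathcal B_1$ and have finite rank, so by density they have the same ranges. For nonzero eigenvalues, counted with multiplicity, we get
$$\operatorname{spec}M_0=\{2/\lambda\}\cup\operatorname{spec}M_1. \tag{13}$$
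Thus $2/\lambda$ and $1$ are simple, and the rest of the spectrum lies in a disc of radius smaller than some $\mu<1$. Let $\ell_0$ and $\ell_1$ be the coefficients of $1$ and $x$ in the spectral decomposition. For $f\in\mathcal B_1$ we have $\ell_1(f)=\int f'\pi$.

For densities we use the norms $\|\nu\|=\int e^{|x|}|\nu|$ and $\|\nu\|_+=\int e^{\lambda|x|}|\nu|$. If $\int\nu=0$, then $\nu=-(fp)'$ with $\|f\|_{\mathcal B}\le\|\nu\|$. We write $\ell_j(\nu)=\ell_j(f)$ and $\mathcal L\nu=-(pM_0f)'$. Differentiating $pM_0f=2b\,[S^{b-1}\cdot(p*(fp))](\lambda\,\cdot)$ gives $\|\mathcal L\nu\|_+\le C\|f\|_{\mathcal B}$. So spectral expansions of $M_0^n$ carry over to $\mathcal L^n$.

**Lemma 2.** *Let $Z$ have density $p+\nu$ with $\|\nu\|$ small. There are $a\in\mathbb R$ and $c=1+\ell_1(\nu)+o(\|\nu\|)$ such that the density of $(T^nZ-2^na)/(c\lambda^n)$ converges to $p$ exponentially fast in $\|\cdot\|$.*

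*Proof.* The sum $Z+Z'$ has density $q+\zeta$, with $\zeta=2p*\nu+\nu*\nu$. Its survival function is $S+w$, with $|w(s)|\le e^{-|s|}\|\zeta\|$. The density of $TZ$ is $b(S+w)^{b-1}(q+\zeta)$.

Put $\delta=\frac12\min(1,b-1)$. Treating $|w|\le S/2$ and $|w|>S/2$ separately gives
$$\big|(S+w)^{b-1}-S^{b-1}-(b-1)S^{b-2}w\big|\le C|w|^{1+\delta}S^{\delta-1}.$$
Also $|(S+w)^{b-1}-S^{b-1}|\le C|w|^\delta$, $\int qS^{\delta-1}=1/\delta$ and $\|\nu*\nu\|\le\|\nu\|^2$. The density of $TZ/\lambda$ is therefore
$$p+\mathcal L\nu+R,\qquad \|R\|_+\le C\|\nu\|^{1+\delta}. \tag{14}$$

Fix $N$, and set $\alpha_0=(2/\lambda)^N\ell_0(\nu)$ and $\beta_0=\ell_1(\nu)$. By (13) and (14), the density of $T^NZ/\lambda^N$ differs from that of $\alpha_0+(1+\beta_0)Y$ by at most $(C\mu^N+o(1))\|\nu\|$ in $\|\cdot\|_+$. Undo this affine map. Affine maps near the identity are uniformly bounded from $\|\cdot\|_+$ to $\|\cdot\|$. So for $N$ large and $\|\nu\|$ small, the distance to $p$ has been halved.

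Iterating produces corrections $\alpha_j,\beta_j=O(2^{-j}\|\nu\|)$. The accumulated scales $c_j=\prod_{i<j}(1+\beta_i)$ converge to some $c$. The accumulated shifts obey $a_{j+1}=(2/\lambda)^Na_j+c_j\alpha_j$, so $a_j=(2/\lambda)^{jN}a+O(2^{-j})$ for some $a$. This proves exponential convergence along multiples of $N$, and (14) covers the steps between them. Finally, $c=1+\ell_1(\nu)+O(\mu^N\|\nu\|)+o(\|\nu\|)$, and $N$ is arbitrary. ∎

To reach the neighborhood of $p$ we use the dispersive order. We write $X\preceq Z$ if $F_Z^{-1}-F_X^{-1}$ is nondecreasing. For densities that are positive a.e. on an interval, this means $I_X\ge I_Z$ a.e. Convolution with a log-concave law is known to preserve the order [13]. We need a version in which only one side is log-concave. Its two parts are related to Rogozin's convolution inequality and to the Bollobás-Leader isoperimetric inequality for grids [14].

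**Lemma 3.** *Let $U$ be log-concave, and let $X$ have a density $r$ that is positive a.e. on an interval and zero elsewhere.*

*(a) If $U\preceq X$, then $TU\preceq TX$.*

*(b) Suppose $U$ has support $\mathbb R$, and put $m=I_U\circ F_X$. Then for every $t$,*
$$I_{U+U'}\big(\mathbb P(X+X'\le t)\big)\le\int\max\{r(x)m(t-x),\,m(x)r(t-x)\}\,dx. \tag{15}$$
*In particular, $X\preceq U$ implies $TX\preceq TU$.*

*Proof.* Raising the survival function to the power $b$ only relabels quantiles, so it suffices to compare the sums.

(a) Write $X=U+g(U)$ with $g$ nondecreasing. Put $H=U+U'$ and $Z=H+g(U)+g(U')$. Efron's theorem [9] states that the conditional expectation, given $H=s$, of a function nondecreasing in $U$ and $U'$ is nondecreasing in $s$. Let $k(s)=\mathbb P(Z\le t\mid H=s)$, with $k=1$ to the left of the support. Then for $\eta>0$,
$$\mathbb P(Z\le t+\eta\mid H=s)\le k(s-\eta).$$
Choose $s_0$ with $\mathbb P(H\le s_0)=\mathbb P(Z\le t)=\mathbb Ek(H)$. The likelihood ratio of $H-\eta$ to $H$ is nonincreasing. The Neyman-Pearson lemma gives
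$$\mathbb P(Z\le t+\eta)\le\mathbb Ek(H-\eta)\le\mathbb P(H\le s_0+\eta).$$
This says that $H\preceq Z$.

(b) Let $I=I_U$, which vanishes at $0$ and $1$. Give a monotone curve from $(0,1)$ to $(1,0)$ in the unit square the length
$$\int\max\{I(v)\,du,\ I(u)\,|dv|\}.$$
The right side of (15) is the length of $\Gamma:x\mapsto(F_X(x),F_X(t-x))$. The left side is the length of the curve $\Gamma_0:x\mapsto(F_U(x),F_U(s-x))$ that bounds the same area. Along $\Gamma_0$ the two entries of the maximum are equal, so either may be used to compare lengths.

The region between the curves consists of countably many lenses. Consider one of area $D$, with corners $(u_1,v_1)$ and $(u_2,v_2)$, where $u_1<u_2$ and $v_1>v_2$. Let $I'_\pm$ be the one-sided derivatives. By concavity of $I$, the length of the arc of $\Gamma$ minus that of $\Gamma_0$ is at least
$$D\max\{I'_-(v_1),I'_-(u_2)\}\qquad\text{or}\qquad-D\min\{I'_+(v_2),I'_+(u_1)\},$$
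according as $\Gamma$ lies above or below $\Gamma_0$.

If an upper lens lies to the right of a lower one, its $v_1$ is at most the other's $v_2$. If it lies to the left, its $u_2$ is at most the other's $u_1$. So every maximum above is at least every minimum. The upper and lower lenses have equal total area, and summing proves (15). When $X\preceq U$ we have $r\ge m$, and the right side of (15) is at most $r*r(t)$. ∎

We now show that every admissible $X_0$ comes within reach of Lemma 2. Let $I_*=I_Y$. Since $V'(\pm\infty)=\pm\infty$, the ratio $I_*(u)/\min(u,1-u)$ diverges at both ends.

For large $K$, Lemma 2 applies to two log-concave laws: the one with profile $\min\{I_*,Ku,K(1-u)\}$ and the same median as $Y$, and $Y$ conditioned on $|Y|<K$. By (3), $X_0$ is $\preceq$ a multiple of the first. By Young's inequality some $X_n$ has a bounded density, so it is $\succeq$ a multiple of the second.

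Let $I_n$ be the profile of $X_n/\lambda^n$. By Lemma 3, the $I_n$ are eventually bounded above by a constant. They are bounded below by concave functions that converge locally uniformly to a positive multiple of $I_*$. Concavity of the lower bounds shows that for each $K$ there is $\eta>0$ such that, for all large $n$,
$$I_n(u)\ge K\min(u,1-u)\quad\text{outside }[\eta,1-\eta]. \tag{16}$$
Hence the laws of $X_n/\lambda^n$, centered at their medians, eventually have uniform exponential tails of any prescribed rate.

There is a largest constant $c_0\in(0,\infty)$ with $\liminf I_n\ge c_0I_*$, locally uniformly up to null sets. Rescale $X_0$ so that $c_0=1$. We claim that

$(*)$ *there are no interval $\Delta$ and $\eta>0$ with $I_n\ge I_*+\eta$ a.e. on $\Delta$ for infinitely many $n$.*

Suppose otherwise, and take a smooth nonzero bump $\chi\ge0$ supported inside $\Delta$. Since $V''>0$, the profile $I_*+\tau\chi$ is concave for small $\tau>0$. To first order it describes the displacement $\tau f$ with $f'=-\chi(F)/p$, and $\ell_1(f)=\int f'\pi<0$. Lemma 2 therefore gives it a limiting scale $c<1$. The same holds for
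$$J=\min\{(1-\tau^2)(I_*+\tau\chi),\,Ku,\,K(1-u)\}$$
when $\tau$ is small and $K$ is then taken large. By (16), $I_n\ge J$ for some $n$. Lemma 3(b) yields $\liminf I_n\ge I_*/c$, contradicting $c_0=1$.

Let $g_n$ be the median-centered density of $X_n/\lambda^n$. Along a subsequence, $g_n\to r$ weak-$*$ in $L^\infty$, and the distribution functions converge uniformly to some $F_\infty$. Put $m=I_*\circ F_\infty$. Then $(m-g_n)_+\to0$ uniformly. So $r\ge m$, and $m_n=\min(g_n,m)\to m$ in $L^1$.

From $(g_n-m_n)*(g_n-m_n)\ge0$ we obtain $\liminf g_n*g_n\ge2r*m-m*m$, locally uniformly. With a bar denoting evaluation at $t-x$,
$$(2r*m-m*m)(t)=\int\max\{r\bar m,m\bar r\}\,dx+\int\min\{(r-m)\bar m,\,m(\bar r-\bar m)\}\,dx. \tag{17}$$
Inequality (15), with $U=Y$, bounds the first integral from below.

If $r>m$ on a set of positive measure, the second integral is positive for some $t$. By continuity, the profile of $g_n*g_n$ then exceeds $I_\Sigma$ by a fixed amount on a fixed interval, for all large $n$ in the subsequence. After raising survival functions to the power $b$, this contradicts $(*)$.

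Hence $r=m$, that is, $F_\infty'=I_*(F_\infty)$, and $r$ is a translate of $p$. Moreover $\|g_n-r\|_1=2\|(m-g_n)_+\|_1\to0$. The uniform tails upgrade this to convergence in $\|\cdot\|$, and Lemma 2 applies. For suitable $a$ and $c$, we conclude that
$$\nu_n:=r_n-p\to0\quad\text{exponentially fast in }\|\cdot\|. \tag{18}$$

We come to the crossover itself. Let $\mathcal C$ be the class of densities $e^{-V}$ on $\mathbb R$ with $V\in C^2$, $V''>0$, and $V'$ *convex* and polynomially bounded. A similar condition, on a half-line, appears in the work of Ellis, Monroe and Newman on the GHS inequality [15]. For a density in $\mathcal C$, define $W,\rho,\mathcal E,\Phi,\theta$ as before, and define $\psi$ by $\rho\psi=\Phi_{ss}$. Then
$$(\mathcal Ef)''(s)=\int f''(x)\,(\psi\rho)(s,x)\,dx. \tag{19}$$

**Lemma 4.** *For every density in $\mathcal C$ we have $0<\psi\le\theta<1$. In particular $\mathcal E$ preserves convexity. Moreover $T$ maps $\mathcal C$ into itself.*

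*Proof.* Fix $s$, and write $\bar x=s-x$, $B=W'(s)-V'(x)$ and $\bar B=W'(s)-V'(\bar x)$. Then $\rho_s=\rho\bar B$ and $\rho_x=\rho(B-\bar B)$. From $(\rho\theta)_x=-\rho_s$ and $(\rho\psi)_{xx}=\rho_{ss}$ we get
$$\begin{aligned}(\rho\psi)_{xx}&=\rho\,[\bar B^2+W''(s)-V''(\bar x)],\\ (\rho\theta-\rho\psi)_{xx}&=-\rho\,[B\bar B+W''(s)],\\ (\rho-2\rho\theta)_x&=\rho\,[B+\bar B].\end{aligned} \tag{20}$$
Differentiating (11) twice in $s$ gives $\psi(x)=\psi(\bar x)+1-2\theta(\bar x)$. So $\rho\theta-\rho\psi$ is symmetric about $s/2$ and has slope zero there.

By (10) and Jensen's inequality, $W'(s)\ge V'(s/2)$. Thus $\bar B$ is nonnegative and strictly increasing on $x\ge s/2$. At the center, $(\rho\psi)_x=(\rho\theta)_x=-\rho\bar B\le0$.

On this half-line the first bracket in (20) strictly increases, because $V''(\bar x)$ is nonincreasing in $x$. The quantity $-[B\bar B+W'']$ is negative while $B\ge0$ and increases once $B<0$. So each of the first two right sides changes sign at most once, from negative to positive.

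The slopes of $\rho\psi$ and $\rho\theta-\rho\psi$ therefore start at nonpositive values, may decrease, and then increase to their limit $0$. They are nonpositive throughout, and the first is strictly negative for $x>s/2$. Both functions vanish at infinity, so $0<\psi\le\theta$ for $x\ge s/2$.

Convexity of $V'$ also makes $B+\bar B$ nonincreasing on $x\ge s/2$. The function $\rho(1-2\theta)$ vanishes at $s/2$ and at infinity, so the last line of (20) gives $\theta\le1/2$ there. The symmetry relations now extend $0<\psi\le\theta$ to $x<s/2$.

For the last assertion, $W'=\mathcal EV'$ is convex by (19). It remains to show that the hazard rate $h$ of the sum is convex. Let $k=h-W'=h'/h\ge0$. Then $h''=hD$ with $D=k^2+hk-W''$, and as measures
$$dD=[(2k+h)D-2k^3]\,ds-dW''\le(2k+h)D\,ds.$$
If $D(s_0)<0$, then $D\le D(s_0)$ from there on. This gives $h''\le h(s_0)D(s_0)<0$ for all $s\ge s_0$, contradicting $h'\ge0$.

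So the derivative $W'+(b-1)h$ of the new potential is convex. Smoothness and strict convexity follow as in Lemma 1. Polynomial growth follows from $q(s)\ge\int_0^1p(s/2+x)p(s/2-x)\,dx$ and $S(s)\ge\int_s^{s+1}q$. ∎

The Gaussian belongs to $\mathcal C$, and by (18) its normalized iterates converge to $Y$. Their potentials converge together with their first derivatives, so $p\in\mathcal C$. Therefore $(M_0f)''=M_2f''$, where
$$M_2g(y)=2\lambda\int g(x)\,(\psi\rho)(\lambda y,x)\,dx \tag{21}$$
is compact on $\mathcal B$ and has a strictly positive kernel. Let $\Lambda>0$ be its Perron eigenvalue.

The argument for (13), applied to $\mathcal B_2$, gives
$$\operatorname{spec}M_0=\{2/\lambda,\,1\}\cup\operatorname{spec}M_2$$
for nonzero eigenvalues with multiplicity. Comparison with (13) shows that $\Lambda<1$. So the third eigenvalue of $M_0$ is $\Lambda$. It is simple, it dominates all the remaining ones, and it has an eigenfunction $\xi$ with $\xi''>0$. Choose $\Lambda'<\Lambda$ larger than $\Lambda^{1+\delta}$ and than the moduli of the remaining eigenvalues. Define
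$$\gamma=-\log_2\Lambda,\qquad\gamma'=-\log_2\Lambda'.$$

We can now prove (4). By (14), $\nu_{n+1}=\mathcal L\nu_n+R_n$ with $\|R_n\|\le C\|\nu_n\|^{1+\delta}$. Suppose $\|\nu_n\|=O(z^n)$ with $z<1$, as (18) allows. Since $\nu_n\to0$, summing the recursion back from infinity gives $\ell_0(\nu_n),\ell_1(\nu_n)=O(z^{(1+\delta)n})$. Summing the other components forward gives
$$\|\nu_n\|=O\big(n\max(\Lambda,z^{1+\delta})^n\big).$$
Finitely many repetitions bring $z$ as close to $\Lambda$ as we wish, and then $\|R_n\|=O(\Lambda'^n)$. The $\xi$-component of $\nu_n$, divided by $\Lambda^n$, therefore converges to some $A$, and
$$\nu_n=-A\Lambda^n(\xi p)'+O(\Lambda'^n).$$
This is (4). With $\kappa_*=\operatorname{Cov}(Y,\xi(Y))$, it implies
$$\sigma_n=c\lambda^n\big(1+A\kappa_*\Lambda^n+O(\Lambda'^n)\big). \tag{22}$$

To see that the variance detects the correction, we show $\kappa_*>0$. The variable $Z=\lambda Y$ has density $bS^{b-1}q$, variance $\lambda^2$, and mean $\mathbb EZ<\mathbb E\Sigma$. The function
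$$g(s)=q(s)\Big[\frac{(s-\mathbb EZ)\,bS(s)^{b-1}}{\lambda^2}-\frac{s-\mathbb E\Sigma}{2}\Big]$$
is orthogonal to $1$ and $s$. It is positive between the two means. On each of the two outer half-lines, $S(s)^{b-1}(s-\mathbb EZ)/(s-\mathbb E\Sigma)$ decreases. Hence $g$ has the sign pattern $-,+,-$.

Now $\mathcal E\xi=\frac12\lambda\Lambda\,\xi(\cdot/\lambda)$ is strictly convex. Subtracting its chord through the two sign changes of $g$ shows that $\int g\,\mathcal E\xi<0$. Direct evaluation gives $\int g\,\mathcal E\xi=(\Lambda-1)\kappa_*/2$, so $\kappa_*>0$. Normalizing $\xi$ by $\kappa_*(1-\Lambda)=\ln2$ turns (22) into (5). This proves (i).

For (ii), we join the fixed point to the Gaussian by the heat flow $Y_t=Y+\sqrt t\,G$, with density $p_t=e^{-V_t}$. We first check that $p_t\in\mathcal C$. As in (10), $V_t''>0$, and $V_t''=1/t-\operatorname{Var}(Y\mid Y_t)/t^2\le1/t$. If $\varphi_t$ is the heat kernel, then for any line $c_1+c_2x$,
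$$p_t\,(V_t'-c_1-c_2x)=\big[p\,\big((1-c_2t)V'-c_1-c_2x\big)\big]*\varphi_t.$$
For $c_2\le1/t$, the factor multiplying $p$ is convex. Gaussian convolution does not increase the number of sign changes, and keeps their order when the number is unchanged [16]. So $V_t'-c_1-c_2x$ never shows the pattern $-,+,-$. Every chord of $V_t'$ has slope at most $1/t$, and hence $V_t'$ is convex.

Furthermore, $V_t'$ is not affine. Otherwise $Y$ would be Gaussian, by Cramér's theorem. Then (9) would make the bounded, nonconstant monotone function $S^{b-1}$ proportional to a ratio of Gaussian densities, which is impossible.

Let $v_n(x)$ be the velocity, as $t$ varies, of the quantile of $T^nY_t$ located at $x$. Thus the $t$-derivative of the distribution function is $-v_n$ times the density. Differentiating (2) gives
$$v_0=V_t'/2,\qquad v_{n+1}=2\,\mathcal E_nv_n,$$
where $\mathcal E_n$ is built from $T^nY_t$. By Lemma 4 every $v_n$ is convex, and $v_n''$ is strictly positive for $n\ge1$.

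Fix $t>0$ and pass to the normalized coordinates of (4). Then $v_{n+1}''$ is obtained from $v_n''$ by the kernel (21), built from the $n$th law. These kernels converge locally uniformly to that of $M_2$. Indeed, convexity makes the potentials and their first two derivatives converge locally uniformly. The first line of (20) and the slope at $s/2$ then give convergence of $(\rho\psi)_x$. The bound $0\le\rho\psi\le\rho$ at large $x$ fixes the constant of integration.

Restrict $M_2$ to $[-R,R]$. As $R\to\infty$ the restriction converges to $M_2$ in norm, so its Perron eigenvalue tends to $\Lambda$. Fix $\Lambda''\in(\Lambda',\Lambda)$. Take $R$ so large that this eigenvalue exceeds $\Lambda''$ and the quartiles of $Y$ lie in $(-R,R)$. Comparison with the restricted eigenfunction gives
$$v_n''\ge c(t)\Lambda''^{\,n}\quad\text{on }[-R,R]\text{ for all }n\ge1,\qquad c(t)>0.$$

Consider the affine invariant
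$$\Theta=\ln\frac{x_{3/4}-x_{1/2}}{x_{1/2}-x_{1/4}},$$
where the $x_u$ are quantiles. Its $t$-derivative along $T^nY_t$ is the difference of two adjacent chord slopes of $v_n$. For every $t>0$ it is therefore at least $c'(t)\Lambda''^{\,n}$, with $c'(t)>0$. Integrating over $t$ and using $Y_t/\sqrt t\to G$, we find
$$\Theta(T^nG)-\Theta(Y)\ge c\,\Lambda''^{\,n}.$$
By (4), the left side equals $CA\Lambda^n+O(\Lambda'^n)$, where $C>0$ because $\xi$ is strictly convex. Hence $A>0$.

We finish with the limit $b=1+\epsilon$. Any limit point of the centered fixed points is log-concave, has variance one, and is stable under convolution. So $Y\to G$, $\lambda\to\sqrt2$, and $\mathbb EY\to0$.

On $u=fp\in L^1(e^{|x|}dx)$, the operator $M_0$ has kernel $2bS(\lambda y)^{b-1}p(\lambda y-x)$. Its normalized columns converge uniformly for bounded $x$, and they are uniformly small for large $|x|$. The operator thus converges in norm to the one for $b=1$.

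For $b=1$ we have $\theta=1/2$ and $\psi=1/4$. The same spectral argument gives the simple third eigenvalue $2^{-1/2}$, with eigenfunction $H_2(x)=x^2-1$. By continuity of isolated eigenvalues [17], $\Lambda\to2^{-1/2}$. After normalization, $u=\xi p$ tends to $H_2$ times the Gaussian density.

We test the eigenvalue equation against the variation of the third cumulant. For a random variable $Z$, let
$$\mathcal K_Z(u)=\int\big[(x-\mathbb EZ)^2-\operatorname{Var}Z\big]\,u(x)\,dx.$$
With $u_\Sigma=2p*u$, we have $\mathcal K_\Sigma(u_\Sigma)=2\mathcal K_Y(u)$. The eigenvalue equation is $bS^{b-1}u_\Sigma=\Lambda u(\cdot/\lambda)$. Together these give the exact identity
$$\frac{\Lambda\lambda^3}{2}=\frac{\mathcal K_{TY}(bS^{b-1}u_\Sigma)}{\mathcal K_\Sigma(u_\Sigma)}. \tag{23}$$

Expand $bS^{b-1}=1+\epsilon(1+\ln S)+o(\epsilon)$. This may be done under the integrals, because (8) bounds $|\ln S|$ by a polynomial, uniformly for small $\epsilon$. Let $S_G$ be the Gaussian survival function, $H_j$ the monic Hermite polynomials, and $k_j=\mathbb E[H_j(G)\ln S_G(G)]$. Then $k_0=-1$, and the variance of $TY$ is
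$$\lambda^2=2(1+\epsilon k_2)+o(\epsilon).$$

The changes of mean and variance add to the polynomial in $\mathcal K$ an affine term of order $\epsilon$, which is orthogonal to $H_2$ in the limit. Since $H_2^2=H_4+4H_2+2$, Eq. (23) becomes
$$\frac{\Lambda\lambda^3}{2}=1+\frac\epsilon2\,\mathbb E\big[H_2(G)^2\big(1+\ln S_G(G)\big)\big]+o(\epsilon)=1+\frac\epsilon2(k_4+4k_2)+o(\epsilon).$$
Therefore
$$\Lambda=2^{-1/2}\Big[1+\frac\epsilon2(k_2+k_4)+o(\epsilon)\Big].$$
Gaussian integration by parts gives $k_2=-\mathbb Eh_G'(G)$ and $k_4=-\mathbb E[H_2(G)h_G'(G)]$. So $k_2+k_4=-\mathbb E[G^2h_G'(G)]$, which proves (6) and completes the proof of the Theorem. The expression for $\lambda^2$ also recovers the expansion $\omega=\frac12+\epsilon k_2/(2\ln2)+o(\epsilon)$ of [4].

To summarize, on every diamond lattice of the form (2) the approach to the fixed point is governed by one simple positive eigenvalue. The exponent $\gamma$, observed numerically in [3] and computed there only as $b\to1$, exists for all $b>1$. It is independent of the disorder, and so is the whole shape $\xi$ of the leading correction. After a shift and a rescaling, the disorder enters that correction through the single number $A$.

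We have determined the sign of $A$ for Gaussian disorder. For other admissible laws we do not exclude $A=0$, in which case (5) gives faster convergence. Laws with atoms or power-law tails, and Euclidean lattices, are outside the scope of the proof.

---

[1] T. Halpin-Healy and Y.-C. Zhang, Phys. Rep. **254**, 215 (1995).

[2] T. J. Newman and M. R. Swift, Phys. Rev. Lett. **79**, 2261 (1997).

[3] P. De Los Rios, *Universality and Crossover of Directed Polymers and Growing Surfaces*, arXiv:cond-mat/9903315.

[4] B. Derrida and R. B. Griffiths, Europhys. Lett. **8**, 111 (1989).

[5] C. Monthus and T. Garel, arXiv:0710.2198.

[6] T. Alberts, J. Clark and S. Kocić, arXiv:1508.04791; J. Clark, arXiv:1908.06555.

[7] M. Khristoforov, V. Kleptsyn and M. Triestino, arXiv:1310.6116.

[8] F. J. Wegner, Phys. Rev. B **5**, 4529 (1972).

[9] B. Efron, Ann. Math. Statist. **36**, 272 (1965).

[10] A. Saumard and J. A. Wellner, arXiv:1404.5886 and arXiv:1707.04472.

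[11] S. Bobkov, Ann. Probab. **24**, 35 (1996).

[12] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Chap. V.

[13] T. Lewis and J. W. Thompson, J. Appl. Probab. **18**, 76 (1981).

[14] B. A. Rogozin, Theory Probab. Appl. **32**, 53 (1987); B. Bollobás and I. Leader, J. Combin. Theory Ser. A **56**, 47 (1991).

[15] R. S. Ellis, J. L. Monroe and C. M. Newman, Commun. Math. Phys. **46**, 167 (1976).

[16] S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968).

[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. IV.
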